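\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{dfn}[lem]{Definition}

\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of poly-logarithmic spectral gaps\\ in compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Varj\'u proved poly-logarithmic lower bounds for the spectral gaps of random
walks in compact semi-simple Lie groups and in quasirandom profinite groups.
We deduce both results from an elementary inequality for square roots of
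matrices. The proofs are short and give better exponents. For Lie groups the
exponent is $1$, and the constants are explicit.
\end{abstract}

\section{Introduction}\label{sc_intro}

Let $\mu$ be a Borel probability measure on a compact group $G$. The random
walk with step distribution $\mu$ equidistributes quickly if the operators
\[
\pi(\mu)=\int\pi(g)\,d\mu(g)
\]
have norm well below $1$ for the non-trivial irreducible representations $\pi$.
Varj\'u \cite{Var} bounded the rate at which these norms can approach $1$,
for quasirandom profinite groups and for compact semi-simple Lie groups.
We give simple proofs of stronger forms of his two theorems.

\subsection{Two ways to measure the gap}

All representations in this paper are continuous, unitary and finite
dimensional. The results are stated in terms of $1-\|\pi(\mu)\|$, where the
norm is the operator norm. In the proofs it is more convenient to use the
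\emph{energy} of a vector $x$ in the space of $\pi$, defined by
\[
\E(x)=\frac12\iint\|\pi(h^{-1}g)x-x\|^2\,d\mu(g)\,d\mu(h)
=\|x\|^2-\|\pi(\mu)x\|^2 .
\]
Let $\lambda(\pi)=1-\|\pi(\mu)\|^2$ be the least energy of a unit vector. Then
\begin{equation}\label{eq_compare}
1-\|\pi(\mu)\|\le\lambda(\pi)\le 2(1-\|\pi(\mu)\|).
\end{equation}
No symmetry of $\mu$ is needed here or later. Energy is additive over
orthogonal subrepresentations. Hence if $x=\sum_\sigma x_\sigma$ is the
decomposition of $x$ into isotypic components, then
\begin{equation}\label{eq_isotypic}
\E(x)\ge\sum_\sigma\lambda(\sigma)\|x_\sigma\|^2 .
\end{equation}

\subsection{Prior results}

The first poly-logarithmic estimates concerned diameters and were proved with
commutators. They are due to Solovay and Kitaev for unitary groups (see
\cite{KSV}), and to Gamburd and Shahshahani \cite{GSh} and Dinai \cite{Din} for
$\mathrm{SL}_2(\Z/p^n\Z)$. See \cite{Bra,Kup} for later improvements.
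Commutators also lead to spectral gap estimates, as in the work of Dolgopyat
\cite{Dol} and of S\l owik and Sawicki \cite{SS}, but the resulting bounds are
weaker than Varj\'u's. For dense subgroups of compact simple Lie groups
generated by matrices with algebraic entries there is a uniform gap, by deep
theorems of Bourgain and Gamburd \cite{BG1,BG2} and of Benoist and de Saxc\'e
\cite{BdS}.

For arbitrary measures, the best bounds we know of are those of \cite{Var}.
They are proved by following the traces of the convolution powers of $\mu$
through a sequence of scales, and by exploiting the multiplicity of eigenvalues
in the manner of Sarnak and Xue \cite{SX}. For Lie groups this requires upper
and lower bounds for multiplicities in tensor products, a division of the Weyl
chamber according to the distance from the walls, and an inequality checked on
the list of Dynkin diagrams. Our argument needs none of these steps and does
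not consider convolution powers at all.

\subsection{The role of square roots}\label{sc_idea}

Let $V$ and $W$ be finite dimensional Hilbert spaces. We choose orthonormal
bases and regard $T\in V\otimes W$ as a matrix with $\dim V$ rows and $\dim W$
columns. The space $\End(V)$ carries the Hilbert--Schmidt norm.

\begin{lem}\label{lm_root}
Let $T\in V\otimes W$ be a unit vector, and put $X=(TT^*)^{1/2}\in\End(V)$.
Then $X$ is a unit vector with the following properties.
\begin{enumerate}
\item[(a)] The orthogonal projection $X_0$ of $X$ to the scalar matrices
satisfies
\[
\|X_0\|^2\le\dim W/\dim V.
\]
\item[(b)] For all unitary operators $U$ on $V$ and $U'$ on $W$,
\[
\|UXU^{-1}-X\|^2\le 2\,\|(U\otimes U')T-T\|^2 .
\]
\end{enumerate}
\end{lem}

Part (b) is a form of an inequality of Araki and Yamagami \cite{AY}. The proof
takes a few lines, and we include it in Section \ref{sc_tech}.

Suppose that $G$ acts on $V$ and $W$, and irreducibly on $V$. It acts on
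$\End(V)$ by conjugation, and by Schur's lemma $X_0$ is the invariant component
of $X$. If we let $U$ and $U'$ be the actions of $h^{-1}g$ in (b) and integrate,
we obtain
\begin{equation}\label{eq_energy}
\E(X)\le2\,\E(T).
\end{equation}
Thus an almost invariant vector $T$ yields another almost invariant vector $X$,
and $X$ is nearly orthogonal to the invariants if $W$ is much smaller than $V$.

To bound $\lambda(\pi)$, we embed $\pi$ in such a product $V\otimes W$, chosen
so that $X$ lives at a much coarser scale than $\pi$. In the Lie case this is
verified by a second application of (b), in which $U$ and $U'$ come from
\emph{different} group elements. The outcome is that a highest weight of size
$R$ can be replaced by one of size about $\sqrt R$ at the price of a factor $2$.
After $\log_2\log R$ steps we reach bounded weights, and we have lost a factor
of order $\log R$.

Several ingredients are familiar from other contexts. Square roots of density
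operators are a standard source of almost invariant vectors in
$\pi\otimes\overline\pi$; see Powers and St\o rmer \cite{PS} and Bekka
\cite{Bek}, and also Bekka and Guivarc'h \cite{BeG} in connection with random
walks. The embedding we use for Lie groups, followed by the partial trace
$T\mapsto TT^*$, is the setting of the quantum de Finetti theorems of
Christandl, K\"onig, Mitchison and Renner \cite{CKMR}. The repeated squaring of
the scale is reminiscent of the Solovay--Kitaev argument. We have not found
these ideas combined to compare spectral gaps at different scales.

\subsection{Results about profinite groups}

Let $G$ be a profinite group, and let $\Omega$ be the set of its proper open
normal subgroups. For $\Ga\in\Omega$, we write $\gap(G/\Ga,\mu)$ for the minimum
of $1-\|\pi(\mu)\|$ over the non-trivial irreducible representations of $G/\Ga$.
The next definition is from \cite{Var} and adapts a notion of Gowers \cite{Gow}.

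\begin{dfn}
The group $G$ is \emph{$(c_1,\alpha)$-quasirandom} if all its irreducible
representations satisfy $\dim\pi\ge c_1[G:\Ker\pi]^\alpha$.
\end{dfn}

\begin{thm}\label{th_fin}
Given positive numbers $c_1,\alpha,\beta,A$ with $\beta<\alpha\le1/2$ and
\begin{equation}\label{eq_A}
\bigl((1-\alpha)(1+\beta)\bigr)^A<1/2,
\end{equation}
there is $C_1=C_1(c_1,\alpha,\beta,A)$ with the following property. Let $\mu$ be
a Borel probability measure on a $(c_1,\alpha)$-quasirandom profinite group $G$,
and let $B>0$. Assume that $\Omega=\Omega_1\cup\Omega_2$, where
\begin{enumerate}
\item[(i)] each $\Ga\in\Omega_1$ has index greater than $C_1$ and is properly
contained in some $\Ga'\in\Omega$ with $[\Ga':\Ga]\le[G:\Ga']^\beta$;
\item[(ii)] each $\Ga\in\Omega_2$ satisfies
$\gap(G/\Ga,\mu)\ge B\log^{-A}[G:\Ga]$.
\end{enumerate}
Then $\gap(G/\Ga,\mu)\ge (B/8)\log^{-A}[G:\Ga]$ for every $\Ga\in\Omega$.
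\end{thm}

In \cite[Theorem 3]{Var}, condition \eqref{eq_A} is replaced by
$A\ge(\alpha-\beta)^{-1}-1$, and the conclusion has $B/C_1$ in place of $B/8$.
We check in Section \ref{sc_deduce} that Theorem \ref{th_fin} contains that
result. For $\alpha=1/3$ and small $\beta$, the case relevant to
$\mathrm{SL}_2(\Z_p)$, the range $A>2$ is enlarged to
$A>\log2/\log(3/2)=1.709\ldots$

\subsection{Results about compact Lie groups}

Now let $G$ be a non-trivial compact connected semi-simple Lie group. We fix a
maximal torus, a system $R_+$ of positive roots, and an $\mathrm{Ad}$-invariant
inner product on the Lie algebra. The latter induces an inner product on
weights. Let $\rho$ be half the sum of the positive roots, and let $\pi_v$ be
the irreducible representation with highest weight $v$. Following \cite{Var},
we put
\[
\gap_r(G,\mu)=1-\max_{0<|v|\le r}\|\pi_v(\mu)\|,
\]
where $v$ runs through the highest weights of representations of $G$, and an
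empty maximum is $0$. The following is the main result of the paper.

\begin{thm}\label{th_comp}
Put $r_0=6912\,|\rho|$. For every Borel probability measure $\mu$ on $G$ and
every $r\ge r_0$,
\[
\gap_r(G,\mu)\ge\frac{\gap_{r_0}(G,\mu)}{8\log_2(r/|\rho|)} .
\]
\end{thm}

Since $\gap_r(G,\mu)$ is non-increasing in $r$, it follows that for each
$A\ge1$ there is $c=c(G,A)>0$ such that
\[
\gap_r(G,\mu)\ge c\cdot\gap_{r_0}(G,\mu)\cdot\log^{-A}r\qquad(r\ge2).
\]
A different norm on weights would only change $c$ and $r_0$. This is the
estimate of \cite[Theorem 6]{Var}. It is proved there with the exponents listed
in \cite[Table 1]{Var}, which amount to $A=1+2/h$, where $h$ is the smallest
Coxeter number of a simple factor of $G$. So Theorem \ref{th_comp} lowers the
exponent for every group, for instance from $2$ to $1$ for $\mathrm{SU}(2)$.
Varj\'u asked whether the logarithm can be removed altogether. We do not answer
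this question.

Theorems \ref{th_fin} and \ref{th_comp} are proved in Sections \ref{sc_fin} and
\ref{sc_comp} respectively, and either section can be read without the other.
Both rely on Lemma \ref{lm_root}, which is proved in Section \ref{sc_tech}.

\section{Profinite groups}\label{sc_fin}

\subsection{Proof of Theorem \ref{th_fin}}

For $\Ga\in\Omega$, write $\ell(\Ga)=\log[G:\Ga]$, and let $\lambda_\Ga$ be the
minimum of $\lambda(\pi)$ over the non-trivial irreducible representations of
$G/\Ga$. We first compare a representation with a smaller quotient.

\begin{prp}\label{pr_fin}
Let $\Ga\subseteq\Ga'$ be members of $\Omega$, and let $\pi$ be an irreducible
representation of $G/\Ga$. Then
\[
\lambda(\pi)\ge\frac12\left(1-\frac{[\Ga':\Ga]}{\dim\pi}\right)\lambda_{\Ga'} .
\]
\end{prp}

\begin{proof}
Let $V$ be the space of $\pi$, put $N=\Ga'/\Ga$, and let $G$ act on $W=L^2(N)$
by conjugation. Denote the standard orthonormal basis of $W$ by
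$(\delta_n)_{n\in N}$. The map
\[
f\longmapsto T=|N|^{-1/2}\sum_{n\in N}\pi(n)f\otimes\delta_n
\]
is an isometry from $V$ into $V\otimes W$. It commutes with $G$, because
$\pi(g)\pi(n)=\pi(gng^{-1})\pi(g)$. Choose a unit vector $f$ with
$\E(f)=\lambda(\pi)$, so that $\E(T)=\lambda(\pi)$. The operator
\[
TT^*=\frac1{|N|}\sum_{n\in N}\pi(n)ff^*\pi(n)^{-1}
\]
commutes with $\pi(N)$, and so does its square root $X$. Therefore only
representations of $G/\Ga'$ occur in the isotypic decomposition of $X$.
By \eqref{eq_energy}, \eqref{eq_isotypic} and Lemma \ref{lm_root}(a),
\[
2\lambda(\pi)\ge\E(X)\ge(1-\|X_0\|^2)\lambda_{\Ga'}
\ge(1-|N|/\dim\pi)\lambda_{\Ga'} .\qedhere
\]
\end{proof}

We turn to the theorem. Put $q=(1-\alpha)(1+\beta)$. By \eqref{eq_A}, there is
$0<\eta\le1/2$ with $2(q+\eta)^A\le1-\eta$. In particular $q+\eta<1$. Take $C_1$
so large that
\begin{equation}\label{eq_C1}
\eta c_1C_1^\alpha\ge1\qquad\text{and}\qquad
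-(1+\beta)\log(\eta c_1)\le\eta\log C_1 .
\end{equation}
With $B'=(1-\eta)B/2\ge B/4$, we prove by induction on $[G:\Ga]$ that
\begin{equation}\label{eq_claim}
\lambda_\Ga\ge B'\ell(\Ga)^{-A}\qquad\text{for all }\Ga\in\Omega .
\end{equation}
In view of \eqref{eq_compare}, this implies the theorem.

If $\Ga\in\Omega_2$, then \eqref{eq_claim} follows from (ii). Let
$\Ga\in\Omega_1$, and let $\pi$ be a non-trivial irreducible representation of
$G/\Ga$ with $\lambda(\pi)=\lambda_\Ga$. We may assume that $\Ker\pi=\Ga$, since
otherwise the induction hypothesis for $\Ker\pi$ gives a better bound.

Let $\Ga'$ be maximal among the normal subgroups of $G$ that contain $\Ga$ and
satisfy $[\Ga':\Ga]\le\eta\dim\pi$. The subgroup $\Ga$ itself qualifies by
quasirandomness and \eqref{eq_C1}, and $G$ does not, as $\dim\pi\le[G:\Ga]$.
So $\Ga'\in\Omega$, and Proposition \ref{pr_fin} gives
\begin{equation}\label{eq_finstep}
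\lambda_\Ga\ge\tfrac12(1-\eta)\lambda_{\Ga'} .
\end{equation}
If $\Ga'\in\Omega_2$, then
$\lambda_{\Ga'}\ge B\ell(\Ga')^{-A}\ge B\ell(\Ga)^{-A}$, and \eqref{eq_claim}
follows.

If $\Ga'\in\Omega_1$, then (i) provides $\Ga''\supsetneq\Ga'$ with
$\ell(\Ga')\le(1+\beta)\ell(\Ga'')$. By the maximality of $\Ga'$, we have
$[\Ga'':\Ga]>\eta\dim\pi\ge\eta c_1[G:\Ga]^\alpha$. Using \eqref{eq_C1}, we get
\[
\ell(\Ga')\le(1+\beta)\bigl((1-\alpha)\ell(\Ga)-\log(\eta c_1)\bigr)
\le(q+\eta)\ell(\Ga).
\]
The induction hypothesis therefore applies to $\Ga'$, and \eqref{eq_finstep}
yields
\[
\lambda_\Ga\ge\frac{1-\eta}{2(q+\eta)^A}\,B'\ell(\Ga)^{-A}\ge B'\ell(\Ga)^{-A}.
\]
This proves \eqref{eq_claim} and the theorem. \qed

\subsection{Comparison with Varj\'u's hypothesis}\label{sc_deduce}

Put $\delta=\alpha-\beta>0$, and suppose that $A\ge\delta^{-1}-1$. If
$\alpha\le1/2$, then $A>1$, and $q=1-\delta-\alpha\beta<1-\delta$. By
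Bernoulli's inequality,
\[
q^{-A}>\left(1+\frac{\delta}{1-\delta}\right)^A
\ge1+\frac{A\delta}{1-\delta}\ge2 .
\]
So \eqref{eq_A} holds, and Theorem \ref{th_fin} with $C_1\ge8$ gives
\cite[Theorem 3]{Var}.

The case $\alpha>1/2$ is degenerate. As $(\dim\pi)^2\le[G:\Ker\pi]$,
quasirandomness then forces $[G:\Ker\pi]\le c_1^{-2/(2\alpha-1)}$ for every
irreducible $\pi$. If $C_1$ exceeds this number, the kernels of all non-trivial
irreducible representations lie in $\Omega_2$. Applying (ii) to these kernels
shows that the bound in (ii) holds for every $\Ga\in\Omega$.

\section{Compact Lie groups}\label{sc_comp}

In this section we prove Theorem \ref{th_comp}. Let $\widetilde G$ be the
universal cover of $G$, which is compact. Its irreducible representations
$\pi_w$ are indexed by the dominant weights $w=\sum w_i\omega_i$, where the
$\omega_i$ are the fundamental weights and the $w_i$ are non-negative integers.
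We have $\rho=\sum\omega_i$, and any two dominant weights have non-negative
inner product. We use three textbook facts, for which see
\cite[Chapters IV and V]{Kna}.

First, $\pi_a\otimes\pi_b$ contains a copy of $\pi_{a+b}$. It is generated by
the tensor product of the highest weight vectors.

Second, Weyl's dimension formula states that
\[
\dim\pi_w=\prod_{u\in R_+}\frac{\ip{u}{w+\rho}}{\ip{u}{\rho}} .
\]
The factor of the $i$-th simple root is $w_i+1$.

Third, let $(Y_j)$ be an orthonormal basis of the Lie algebra. The Casimir
operator $-\sum_jd\pi_w(Y_j)^2$ is the scalar
\[
\kappa(w)=|w|^2+2\ip{\rho}{w}\ge|w|^2 .
\]
(Weights are normalized so that an element $H$ of the Lie algebra of the torus
acts on a vector of weight $w$ by $\sqrt{-1}\,w(H)$.) Hence, if $x$ is a vector
in any representation $\pi$ and $x_w$ is its component of type $\pi_w$, then
\begin{equation}\label{eq_casimir}
\sum_j\|d\pi(Y_j)x\|^2=\sum_w\kappa(w)\|x_w\|^2 .
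\end{equation}

For $r\ge2|\rho|$, let $\lambda_r$ be the minimum of $\lambda(\pi_v)$ over the
representations $\pi_v$ of $G$ with $0<|v|\le r$. There is at least one such
representation, namely $\pi_{2\rho}$.

\begin{prp}\label{pr_comp}
Let $r\ge2|\rho|$, and let $m$ be a positive integer. If $\pi_v$ is a
representation of $G$ with $0<|v|\le r^2/(6|\rho|m^2)$, then
\[
\lambda(\pi_v)\ge\frac12\left(1-\frac3m\right)\lambda_r .
\]
\end{prp}

\begin{proof}
We may assume that $|v|>r$. The hypothesis then gives $r>6|\rho|m^2$, so that
$|v|>m|\rho|$. Divide the coordinates of $v$ by $m+1$ with remainder, and write
\[
v=(m+1)b+e,\qquad 0\le e_i\le m,\qquad a=v-b=mb+e .
\]
The weights $a$, $b$, $e$ and $m\rho-e$ are dominant. In particular,
\begin{equation}\label{eq_e}
|e|^2\le m\ip{\rho}{e}.
\end{equation}
Thus $|e|\le m|\rho|<|v|$, and so $b\neq0$.

Let $V$ and $W$ be the spaces of $\pi_a$ and $\pi_b$. In the copy of $\pi_v$
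inside $V\otimes W$, choose a unit vector $T$ with $\E(T)=\lambda(\pi_v)$, and
put $X=(TT^*)^{1/2}$. The kernel of $\widetilde G\to G$ is central and acts on
$V$ by scalars, so $\End(V)$ is a representation of $G$. Inequality
\eqref{eq_energy} remains valid, since Lemma \ref{lm_root}(b) can be applied to
any lift of $h^{-1}g$ to $\widetilde G$. Let $X=\sum_wX_w$ be the isotypic
decomposition. We show that most of $X$ lies in the range $0<|w|\le r$.

\medskip
\emph{The invariant component.}
Since $a-b$ is dominant, each factor in Weyl's formula is at least as large for
$a$ as for $b$. Choose $i$ with $b_i\ge1$. By Lemma \ref{lm_root}(a),
\begin{equation}\label{eq_low}
\|X_0\|^2\le\frac{\dim\pi_b}{\dim\pi_a}\le\frac{b_i+1}{a_i+1}
\le\frac{2b_i}{mb_i}=\frac2m .
\end{equation}

\emph{The components with $|w|>r$.}
Put $P_j=d\pi_a(Y_j)\otimes1$ and $Q_j=1\otimes d\pi_b(Y_j)$. We apply Lemma
\ref{lm_root}(b) with
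\[
U=\pi_a(\exp(sY_j)),\qquad U'=\pi_b(\exp(-msY_j)).
\]
Divide by $s^2$, let $s\to0$, and sum over $j$. By \eqref{eq_casimir} for the
representation $\End(V)$, the result is
\begin{equation}\label{eq_deriv}
\sum_w\kappa(w)\|X_w\|^2\le2\sum_j\|P_jT-mQ_jT\|^2 .
\end{equation}
The right side can be computed exactly. As $T$ is a unit vector in a copy of
$\pi_{a+b}$, three more applications of \eqref{eq_casimir} give
\[
\sum_j\|P_jT\|^2=\kappa(a),\quad
\sum_j\|Q_jT\|^2=\kappa(b),\quad
\sum_j\|P_jT+Q_jT\|^2=\kappa(a+b).
\]
Hence $\sum_j\operatorname{Re}\ip{P_jT}{Q_jT}
=\frac12(\kappa(a+b)-\kappa(a)-\kappa(b))=\ip ab$, and
\begin{align*}
\sum_j\|P_jT-mQ_jT\|^2
&=\kappa(a)+m^2\kappa(b)-2m\ip ab\\
&=|a-mb|^2+2\ip{\rho}{a+m^2b}\\
&=|e|^2+2\ip{\rho}{e}+2m\ip{\rho}{(m+1)b}.
\end{align*}
By \eqref{eq_e}, the last line is at most
$3m\ip{\rho}{v}\le3m|\rho||v|\le r^2/(2m)$. Since $\kappa(w)\ge|w|^2$, we deduce
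from \eqref{eq_deriv} that
\begin{equation}\label{eq_high}
\sum_{|w|>r}\|X_w\|^2\le\frac1m .
\end{equation}

Finally, we combine \eqref{eq_energy}, \eqref{eq_isotypic}, \eqref{eq_low} and
\eqref{eq_high} to obtain
\[
2\lambda(\pi_v)\ge\E(X)\ge\lambda_r\sum_{0<|w|\le r}\|X_w\|^2
\ge\left(1-\frac3m\right)\lambda_r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_comp}]
For $n\ge0$, put
\[
m_n=12\cdot2^n,\qquad r_n=3456\,|\rho|\cdot4^n\cdot2^{2^n}.
\]
This agrees with the definition of $r_0$, and $r_{n+1}=r_n^2/(6|\rho|m_n^2)$.
By Proposition \ref{pr_comp},
$\lambda_{r_{n+1}}\ge\frac12(1-2^{-n-2})\lambda_{r_n}$. Since
$\prod_{n\ge0}(1-2^{-n-2})\ge1-\sum_{n\ge0}2^{-n-2}=1/2$, it follows that
\[
\lambda_{r_n}\ge2^{-n-1}\lambda_{r_0}\qquad(n\ge0).
\]
The theorem is trivial for $r=r_0$. Given $r>r_0$, choose $n\ge1$ with
$r_{n-1}<r\le r_n$. Then $2^{n-1}\le\log_2(r/|\rho|)$, and \eqref{eq_compare}
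gives
\[
\gap_r(G,\mu)\ge\frac{\lambda_{r_n}}2\ge\frac{\lambda_{r_0}}{2^{n+2}}
\ge\frac{\gap_{r_0}(G,\mu)}{8\log_2(r/|\rho|)} .\qedhere
\]
\end{proof}

\section{Some linear algebra}\label{sc_tech}

It remains to prove Lemma \ref{lm_root}. The argument for (b) is the standard
proof of the Araki--Yamagami inequality, due to Kittaneh; see
\cite[Section VII.5]{Bha}. All matrix norms in this section are Hilbert--Schmidt
norms.

\begin{proof}[Proof of Lemma \ref{lm_root}]
We have $\|X\|^2=\Tr(TT^*)=1$. The rank of $X$ is at most $\dim W$, so
$(\Tr X)^2\le\dim W$ by the Cauchy--Schwarz inequality for its eigenvalues.
Since $\|X_0\|^2=(\Tr X)^2/\dim V$, this proves (a).

For (b), first consider two Hermitian matrices $H$ and $K$ of the same size.
Let $(x_i)$ and $(y_j)$ be orthonormal eigenbases for them, with eigenvalues
$(s_i)$ and $(t_j)$, and write $|H|=(H^2)^{1/2}$. Computing the entries of
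$|H|-|K|$ and $H-K$ with respect to this pair of bases, we find
\begin{align*}
\bigl\||H|-|K|\bigr\|^2
&=\sum_{i,j}(|s_i|-|t_j|)^2|\ip{x_i}{y_j}|^2\\
&\le\sum_{i,j}(s_i-t_j)^2|\ip{x_i}{y_j}|^2=\|H-K\|^2 .
\end{align*}
Now put $S=(U\otimes U')T$. As a matrix, $S$ is the product of $U$, $T$ and the
transpose of $U'$. Hence $SS^*=UTT^*U^{-1}$ and $(SS^*)^{1/2}=UXU^{-1}$. Take
\[
H=\begin{pmatrix}0&S\\S^*&0\end{pmatrix},\qquad
K=\begin{pmatrix}0&T\\T^*&0\end{pmatrix}.
\]
The upper left blocks of $|H|$ and $|K|$ are $UXU^{-1}$ and $X$. Therefore
\[
\|UXU^{-1}-X\|^2\le\bigl\||H|-|K|\bigr\|^2\le\|H-K\|^2=2\|S-T\|^2 .\qedhere
\]
\end{proof}

\end{document}
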